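# Information Transfer via Traversable BTZ Wormholes beyond Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much information can cross a BTZ wormhole opened by a negative energy shock wave, keeping the backreaction of the message to all orders and dropping spherical symmetry. Extending the two-shell solution of Hirano, Lei and van Leuven, we give a closed-form metric for any number of positive and negative shocks with arbitrary angular profiles. We then consider a general message obeying the dominant energy condition, with or without rotation. We prove that its boost energy $K$ in thermal units, and the black hole entropies $S_1$ before and $S_3$ after it emerges, satisfy $S_3^2\le S_1^2-2S_1K$. Hence $K\le S_1/2$, and this value is attained. If bits are counted by the Bekenstein bound $N\ln2\le K$, which remains an assumption at finite backreaction, a message that fits through the opening carries at most half of the Bekenstein–Hawking entropy. This replaces the $\mathcal O(1)$ bound of the two-shell model and the parametric bounds obtained in the probe approximation. Finally, we find the exact supremum of $K$ for thin messages confined to arcs of the horizon, and for messages sent in several stages.

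## 1 Introduction

How information leaves a black hole is the question behind the information paradox [1]. If evaporation is unitary, the radiation starts to purify at the Page time [2]. Hayden and Preskill showed that a message thrown in after this time can be recovered almost at once [3], but their argument does not say what path the message takes.

Traversable wormholes supply such a path. Gao, Jafferis and Wall found that coupling the two boundaries of an eternal black hole produces negative null energy, which lets signals pass from one side to the other [4]. Maldacena, Stanford and Yang related this to the Hayden–Preskill protocol and observed that the backreaction of the message limits its size [5].

This limit has since been studied in the language of quantum channels [6] and for rotating black holes [7]. For BTZ, Freivogel, Galante, Nikolakopoulou and Rotundo showed that the number of bits is at most of the order of the entropy $S$ [8]. Their bound is parametric and uses the probe approximation, and they left open what happens beyond it. More recently, Lu, Yang and Zheng found that in the eikonal regime the quantum capacity for a message with many flavors equals its boost energy in thermal units [9]. A bound by the throat area has also been proposed [10].

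Hirano, Lei and van Leuven took a nonlinear approach [11]. They modeled the coupling by a negative energy shock (N-shock) and the message by a positive one (P-shock), and solved the collision by the patching method of [12,13]. The black hole left behind the message is lighter than the original one, as also seen in Jackiw–Teitelboim (JT) gravity [14]. Requiring its mass to stay non-negative, they bounded the message by $\mathcal O(1)$ bits. Their construction needs both shocks to be thin, spherical and non-rotating, with the N-shock on the horizon. Much less is known without symmetry. There are exact solutions for inhomogeneous radiation moving in one direction [15,16], while collisions of localized shocks have been treated through special cases and estimates [17].

In this work we remove these restrictions. Let $K$ be the boost energy of the message in thermal units, and let $S_1$ and $S_3$ be the entropies of the black hole before and after the message comes out. Our main result is

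$$K\le\frac{S_1^2-S_3^2}{2S_1}\le\frac{S_1}{2}.\tag{1.1}$$

It holds for any shape, thickness and angular momentum of a message obeying the dominant energy condition, and for any profile and position of the N-shock. Spherical shells attain it. We also solve the collision of non-spherical shocks exactly, and obtain optimal bounds for localized messages and for messages sent in stages.

Our statements about $K$ are results in classical general relativity. As in [11], the N-shock is a prescribed source and the message is required to leave a black hole behind. To convert $K$ into bits we use $N\ln 2\le K$. This is a theorem on a fixed background. At finite backreaction it is an assumption, which plays the role of the uncertainty relation in [5,8,11]. We do not construct a code that saturates it.

We borrow several tools. The exact metric uses the reduction of BTZ to JT gravity [18] and the linearity of the dilaton equation [19]. The proof of (1.1) uses the two flat connections of three-dimensional gravity [20]. It transports them along a null surface, in the spirit of the Ludvigsen–Vickers proof of positive Bondi mass [21]. For thin shells, (1.1) is related to the known fact that a constant stress tensor minimizes the energy on the Virasoro orbit of a BTZ black hole [22].

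The paper is arranged as follows. Section 2 proves (1.1). Section 3.1 constructs the geometry, and Section 3.2 derives the bound on information. Sections 3.3 and 3.4 treat localized messages and multiple shocks. We conclude in Section 4. Two appendices contain the curvature computations.

## 2 Holonomies and null energy

We set $\hbar=1$ and consider Einstein's equations $\mathcal G_{\mu\nu}-g_{\mu\nu}/\ell^2=8\pi G_NT_{\mu\nu}$ in $2+1$ dimensions. The entropy of a BTZ black hole with horizon radii $r_+$ and $|r_-|$ splits into two chiral parts:

$$S=S^++S^-,\qquad S^\pm=\frac{\pi(r_+\pm r_-)}{4G_N}.\tag{2.1}$$

We first explain how to read off $S^\pm$ from a closed curve, and then follow this curve through the message.

### 2.1 Entropy from a Riccati equation

The Lorentzian cross product defines two metric connections on the tangent bundle,

$$D^\pm_X\xi=\nabla_X\xi\pm\frac1\ell X\times\xi .\tag{2.2}$$

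As recalled in Appendix A, their curvature is

$$F^\pm(X,Y)\,\xi=-8\pi G_N\,T(X\times Y)\times\xi,\tag{2.3}$$

where $T(X)^\mu=T^\mu{}_\nu X^\nu$. In particular they are flat in vacuum.

Take a frame $(k,m,\bar k)$ in which $k,\bar k$ are future-directed and null, $k\cdot\bar k=-1$, and $m$ is the orthogonal unit vector with $m\times k=k$. The future null directions form a circle, which we label by $y\in\mathbb R\cup\{\infty\}$:

$$Z^\pm(y)=\bar k\mp\frac y\ell\, m+\frac{y^2}{2\ell^2}\,k .\tag{2.4}$$

Suppose that along a curve with parameter $\phi$ we have $D^\pm_\phi=\partial_\phi+\Gamma^\pm\times$ in this frame. Then the direction $Z^\pm(y)$ is parallel if and only if

$$\pm\frac{dy}{d\phi}=\ell\,\Gamma^\pm\cdot Z^\pm(y).\tag{2.5}$$

For a closed spacelike curve we choose $\partial_\phi=\rho\,m$ and write $\nabla_\phi k=\sigma m+\omega k$ and $\nabla_\phi\bar k=\bar\sigma m-\omega\bar k$. Equation (2.5) becomes the Riccati equation

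$$\pm\frac{dy}{d\phi}=\ell\bar\sigma-\Big(\frac\rho\ell\pm\omega\Big)y-\frac{\sigma}{2\ell}\,y^2 .\tag{2.6}$$

We always follow it in the direction of increasing $\pm\phi$. Its return map after one period is the holonomy of $D^\pm$.

On the bifurcation circle of BTZ we have $\rho=r_+$, $\omega=r_-/\ell$ and $\sigma=\bar\sigma=0$. The return map is $y\mapsto e^{-L^\pm}y$, where

$$S^\pm=\frac{\ell}{8G_N}L^\pm .\tag{2.7}$$

We say that a curve is of *BTZ type* if, for each sign, (2.6) has a closed solution that does not wind around the circle of null directions. We then define $L^\pm\ge0$ as the absolute value of the logarithm of the derivative of the return map at that solution, and $S^\pm$ by (2.7).

By flatness, these notions are unchanged when the curve and its frame are deformed in vacuum. Thus a curve that can be deformed to a circle of constant radius in a BTZ region is of BTZ type, and measures the entropies of that black hole. The extremal and massless cases are included as limits in which one or both of $L^\pm$ vanish.

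### 2.2 Flux through a null surface

Let $\mathcal N$ be a smooth null surface with closed cuts and affine generator $k=\partial_v$, $0\le v\le v_f$. The angle $\phi$ is constant on generators, and $\rho(v,\phi)\,d\phi$ is the length element. The first and last cuts lie in vacuum, and the message crosses $\mathcal N$ between them. In the application $\mathcal N$ is the future side of the N-shock, so the negative energy enters only through the data on the first cut.

We make three assumptions.

1. On $\mathcal N$, $T(k,Z)\ge0$ for every future null $Z$. This follows from the dominant energy condition. Thin shells are allowed, and the flux integrated along each generator is continuous in $\phi$.
2. The first cut is of BTZ type, with entropies $S_1^\pm>0$.
3. The last cut is of BTZ type, with entropies $S_3^\pm\ge0$.

The labels 1 and 3 match the regions of [11], and the third assumption generalizes their condition $R_3^2\ge0$.

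Fix a sign and transport a frame from the first cut along the generators with $D^\pm$. In this frame $D^\pm_v=\partial_v$, and (2.3) gives

$$\partial_v\Gamma^\pm=8\pi G_N\,\rho\,T(k).\tag{2.8}$$

We are free to choose the frame on the first cut. There the Riccati equation has an attracting and a repelling closed solution. We pick a periodic frame in which they sit at $0$ and $\infty$, and call the label in this frame $w$. Neither solution winds, so this change of frame preserves winding numbers. On the first cut the equation now reads $w'=-\kappa w$, with $\oint\kappa\,d\phi=L_1^\pm$. Here the prime is the derivative with respect to $\pm\phi$.

Let $\tilde Z(w)$ be the vector (2.4) in the transported frame. By (2.5) and (2.8), the equation on the last cut is

$$w'=-\kappa w+Q(w),\qquad Q(w)=8\pi G_N\ell\int dv\,\rho\,T\big(k,\tilde Z(w)\big)\equiv Aw^2+2Bw+C .\tag{2.9}$$

The first assumption gives $Q\ge0$ for all $w$, so

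$$A\ge0,\qquad C\ge0,\qquad B^2\le AC.\tag{2.10}$$

The coefficient $B$ measures energy. The unit vector $\xi^\pm=\ell\,\partial_w\tilde Z(0)$ is the axis of the holonomy. It is $D^\pm$-parallel in the vacuum before the message, and therefore Killing there. We define

$$K^\pm=\frac{\ell}{4G_N}\oint B\,d\phi,\qquad K=K^++K^-=2\pi\int_{\mathcal N}dv\,d\phi\,\rho\,T(k,\chi),\qquad \chi=\frac\ell2(\xi^++\xi^-).\tag{2.11}$$

To identify $\chi$, suppose that $\mathcal N$ starts out on the past horizon, so that $\sigma=0$ on the first cut. The repelling solution of (2.6) is then $y=\infty$. Call the attracting one $y=h_\pm(\phi)$, so that $w=y-h_\pm$. In a frame that is $\nabla$-parallel along the generators, $\tilde Z(w)=Z^\pm(w+h_\pm-v)$ by Appendix A. Hence

$$\xi^\pm=\mp m+\frac{h_\pm-v}{\ell}\,k,\qquad \chi=(h-v)\,k,\qquad h=\frac{h_++h_-}{2}.\tag{2.12}$$

Thus $\chi$ is the horizon generator of the initial black hole with unit surface gravity, and it vanishes on the cut $v=h$. For any other $\mathcal N$ it is the same Killing vector, continued through the message by $D^\pm$ transport. We call $K$ the boost energy. For a thin shell it is the Killing energy divided by the initial Hawking temperature.

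### 2.3 Bound on the final entropy

We now drop the superscript $\pm$, and let $w$ be a closed solution of (2.9) with zero winding.

**(1) Sign of the solution.** The function $W=w\exp\int\kappa$ moves monotonically around the circle $\mathbb R\cup\{\infty\}$, because $Q\ge0$. After one period it is multiplied by $e^{L_1}$. If $W$ takes the value $0$ or $\infty$, it must return to that value after one period. It can do so only by staying there or by winding. Therefore $w\equiv0$, or $w\equiv\infty$, or $w$ avoids both values.

The first two cases require $C\equiv0$ and $A\equiv0$, respectively. Then $B\equiv0$ by (2.10) and $L_3=L_1$, so (2.16) below holds with equality. In the remaining case $W$ is finite and non-decreasing, and $e^{L_1}W\ge W$ forces

$$0<w<\infty .$$

**(2) Two integrals.** Dividing (2.9) by $w$ and integrating over a period gives

$$\oint\frac{Q(w)}{w}=L_1.\tag{2.13}$$

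Linearizing (2.9) around $w$ gives the derivative of the return map, and hence

$$L_3=|L_1-2I|,\qquad I=\oint(Aw+B).\tag{2.14}$$

**(3) Cauchy–Schwarz.** By (2.10), $(Aw+B)^2\le AQ(w)=(Aw)\,(Q/w)$. Both factors on the right are non-negative, so

$$I^2\le\oint Aw\,\oint\frac Qw=L_1\oint Aw.\tag{2.15}$$

It follows that

$$L_3^2=L_1^2-4L_1I+4I^2\le L_1^2-4L_1\oint B.\tag{2.16}$$

Restoring units with (2.7) and (2.11), we have shown that under assumptions 1–3

$$\boxed{\,(S_3^\pm)^2\le(S_1^\pm)^2-2S_1^\pm K^\pm\,}\tag{2.17}$$

Now solve for $K^\pm$, add the two inequalities, and use $\sum_\pm(S_3^\pm)^2/S_1^\pm\ge S_3^2/S_1$. This gives (1.1).

No expansion in $G_N$ has been made. To first order in the flux, (2.17) is an equality and reduces to the first law $S_1-S_3=K$. It is also an exact equality for a thin spherical shell. In that case the coefficients are constant and $B^2=AC$, so the right side of (2.9) has discriminant $\kappa^2-4\kappa B$.

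## 3 Traversable BTZ wormholes

We now apply this result to the wormhole. We use the Kruskal coordinates of [11], in which the right exterior is $U>0$, $V<0$. The initial black hole has radius $R$ and entropy $S=\pi R/2G_N$.

### 3.1 Construction of the geometry

Consider the metric

$$ds^2=\frac{-4\ell^2\,dU\,dV+f(U,V,\phi)^2\,d\phi^2}{(1+UV)^2},\qquad r\equiv\frac{f}{1+UV}.\tag{3.1}$$

Its curvature contains no $\phi$-derivatives of $f$, as we show in Appendix B. Each angle therefore carries its own copy of the linear JT dilaton equation.

**(1) Superposition of shocks.** Let $\mu_N(U,\phi)\ge0$ and $\mu_P(V,\phi)\ge0$ be arbitrary densities, compactly supported in $U$ and $V$. Wherever $f>0$, the function

$$\frac fR=1-UV+2\int_{-\infty}^U\!dU'\mu_N(U',\phi)\,(U-U')(1+U'V)-2\int_{-\infty}^V\!dV'\mu_P(V',\phi)\,(V-V')(1+UV')\tag{3.2}$$

gives an exact solution. Its source consists of two streams of null dust,

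$$T_{UU}=-\frac{R\,\mu_N}{4\pi G_N\,r},\qquad T_{VV}=\frac{R\,\mu_P}{4\pi G_N\,r}.\tag{3.3}$$

An N-shock on the horizon is $\mu_N=n(\phi)\delta(U)$, and a thin message is $\mu_P=p(\phi)\delta(V-a)$. The setup of [11] has constant $n=|\alpha|$ and constant $p$.

Rotation is included by identifying $(U,V,\phi)\sim(e^{-\eta}U,e^{\eta}V,\phi+2\pi)$, with $\eta=2\pi r_-/\ell$, and taking sources invariant under this map. The explicit formulas below are for $\eta=0$.

**(2) The black hole in each region.** In a vacuum region $f=f_0(1-UV)+f_1U+f_2V$, with coefficients depending only on $\phi$. The connections $D^\pm$ built from this expression extend as flat connections to $U=V=0$, whatever the sign of $f_0$. There we take $k=\partial_V$ and $\bar k=\partial_U/2\ell^2$, so that

$$\rho=f_0,\qquad\sigma=f_2,\qquad\bar\sigma=f_1/2\ell^2,\qquad\omega=0.$$

In terms of $x=R\phi/\ell$, equation (2.6) becomes

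$$\pm\frac{dy}{dx}=-y+\int dU\,\mu_N\,(1+Uy)^2+\int dV\,\mu_P\,(y-V)^2 ,\tag{3.4}$$

where the integrals cover the sources to the past of the region. The return maps of (3.4) determine the mass and spin of the black hole in that region. The metric is local in $\phi$, but these charges are not.

**(3) Passage of the message.** Put the N-shock on $U=0$. For $U>0$, the parameter $s=U/(1+UV)$ is affine along rays of constant $V$ and $\phi$, and (3.2) gives

$$r=r|_{U=0}+2Rs\Big[n(\phi)-V+\int_{-\infty}^V\!dV'\mu_P(V',\phi)\,(V-V')^2\Big].\tag{3.5}$$

Suppose that the message lies in $0<V<\min n$ and that $r|_{U=0}>0$ throughout it. Then none of its rays focuses. Continuing the $AdS_2$ factor beyond the Kruskal chart, every ray reaches $r=\infty$ on the right. A thin shell has $r|_{U=0}=R$, so it gets through whatever its energy. What limits the energy is the black hole it leaves behind.

**(4) Two spherical shocks.** With constant coefficients, the squared horizon radius is $R^2$ times the discriminant of the right side of (3.4). Behind the P-shock alone, and behind both shocks, we find

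$$R_2^2=R^2(1+4pa),\qquad R_3^2=R^2\big[1-4p(|\alpha|-a)\big].\tag{3.6}$$

These are the two mass formulas of [11]. Their parameter $\beta$, the shift of the horizon, is related to ours by $p=\beta(R_2+R)^2/4RR_2$.

### 3.2 Bound on transferable qubits

Take $\mathcal N$ to be the surface $U=0^+$ behind an N-shock with profile $n$. Then $S_1=S$, and (3.4) gives

$$\pm h_\pm'+h_\pm=n,\qquad h_\pm(x)=\int_0^\infty du\,e^{-u}\,n(x\mp u),\tag{3.7}$$

where primes now denote $d/dx$. The average $h$ obeys the usual shock wave equation $h-h''=n$, and $0<V<h(\phi)$ is the opening of the wormhole. For any message, not only one of the form (3.2), equations (2.11) and (2.12) give

$$K=2\pi\int d\phi\,dV\,\rho\,\big(h(\phi)-V\big)\,T_{VV}.\tag{3.8}$$

We count the bits in a message that fits through the opening by

$$N\ln2\le K.\tag{3.9}$$

A message of $N$ qubits can carry $N$ bits, so this also limits qubits.

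On a fixed background, (3.9) has a standard derivation. Let the code words be obtained from the Hartle–Hawking state by unitaries supported in $V<h$. The relative entropy of each word with respect to that state equals its boost energy [23,24]. The average of these relative entropies is an upper bound on the Holevo information.

With backreaction, (3.9) is an assumption, but a familiar one. Raychaudhuri's equation reads $\partial_V^2\rho=-8\pi G_N\rho\,T_{VV}$. If the generators do not focus before $V=h$, it shows that $4G_NK$ is the length that $\mathcal N$ has lost by then. In that case (3.9) is the generalized covariant entropy bound [25].

Combining (3.9) with (1.1), we arrive at

$$\boxed{\,N\ln2\;\le\;K\;\le\;\frac{S^2-S_3^2}{2S}\;\le\;\frac S2\,}\tag{3.10}$$

For such a message, this is half of what the area of the throat would allow. The N-shock cannot lose more than half its length before it reaches the edge of the opening.

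**Comparison with the two-shell bound.** A thin spherical message has null momentum $P=\int r\,d\phi\,dV\,T_{VV}=Sp/\pi$. Therefore

$$K=2\pi(|\alpha|-a)P=2S\,p\,(|\alpha|-a).\tag{3.11}$$

By (3.6), the choice $p=1/[4(|\alpha|-a)]$ gives $S_3=0$ and $K=S/2$. The bound on $K$ is thus attained for every $0<a<|\alpha|$.

Equation (3.11) also explains the $\mathcal O(1)$ result of [11]. There the uncertainty relation is applied to the dimensionless shift $\beta$, which is smaller than the momentum by a factor of order $S$. Their dependence on the sending time comes from the difference between $\beta$ and $p$. With the momentum in place of $\beta$, the bound has the scaling found in [8], now with a definite coefficient and without the probe approximation.

**Non-spherical shocks do strictly worse.** Consider a thin message at $V=a$, with $n>a$ everywhere and $p\not\equiv0$. Put $H_\pm=h_\pm-a>0$, so that $Q=p\,(w+H_\pm)^2$. Equality in the middle step of (3.10) requires equality in (2.15) for both signs. This means that $H_\pm=\lambda_\pm w_\pm$ on the support of $p$, for constants $\lambda_\pm>0$.

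Across a gap in the support, $w_+$ decays exactly as $e^{-x}$. The function $H_+$ decays strictly more slowly, because $H_+'+H_+=n-a>0$. Hence there are no gaps, and $H_\pm=\lambda_\pm w_\pm$ everywhere.

Equation (2.9) now says that $n-a$ is a constant multiple of $pH_\pm^2$ for each sign. So $H_+/H_-$ is constant. The two functions have the same mean by (3.7), so they are equal, and (3.7) then gives $H_\pm'=0$. Within this family, equality therefore holds only when $n$ and $p$ are both constant.

**N-shocks off the horizon.** It was suggested in [11] that moving the N-shock off the horizon would improve the capacity. In (3.4), N-shocks at $U\ge0$ contribute a non-negative quadratic form with $B=\int dU\,U\mu_N\ge0$. If they leave a black hole, (2.16) gives $S_1\le S$. For example, a spherical N-shock at $U_0$ has $S_1^2=S^2(1-4|\alpha|U_0)$. Taking $\mathcal N$ just behind the last N-shock, we obtain $K\le S_1/2\le S/2$. Moving the N-shock therefore cannot raise the bound.

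### 3.3 Localized messages

Localizing a message on scales below $\ell$ was found in [8] to be inefficient. We can now compute the cost exactly. Let $n=|\alpha|$ be uniform, and let a thin message at $V=a<|\alpha|$ be confined to finitely many arcs. Let the arcs have total proper length $d$, and let the gaps between them have proper lengths $g_i$.

Define

$$q=(|\alpha|-a)\,p,\qquad z=\frac{|\alpha|-a}{y-a},\qquad c=\frac{3\ell}{2G_N},$$

where $c$ is the central charge. We may assume $q\not\equiv0$. Step (1) of Section 2.3 then shows that a closed solution with zero winding has $0<z<1$. Equation (3.4) with the upper sign becomes

$$q=z(1-z)-z'.\tag{3.12}$$

Consequently

$$K=\frac c3\oint q\,dx=\frac c3\oint z(1-z)\,dx.\tag{3.13}$$

On the arcs we use $z(1-z)\le1/4$. In a gap $q=0$, so $z=\frac12\big[1+\tanh\frac{x-x_0}{2}\big]$ for some $x_0$. The integral over the gap is then the increase of $z$. This is largest when $x_0$ is the midpoint, where it equals $\tanh(g_i/4\ell)$. We conclude that

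$$\boxed{\,K\le\frac{d}{8G_N}+\frac c3\sum_i\tanh\frac{g_i}{4\ell}\,}\tag{3.14}$$

This bound cannot be improved. Choose a smooth periodic $z\in(0,1)$ that equals the centered solution in each gap. On the arcs let $z=1/2$, except within a distance $\epsilon$ of their ends. The interpolation at each end lowers $z$, so it can be made with $z'\le z(1-z)$.

Then (3.12) defines a smooth $q\ge0$ supported on the arcs. The function $1-z$ solves the equation with the lower sign, so the remnant is of BTZ type. As $\epsilon\to0$, (3.13) tends to the right side of (3.14).

For $d=2\pi R$ we recover $S/2$. At the other extreme, a pointlike beam has $K\le\frac c3\tanh\frac{\pi R}{2\ell}<\frac c3$, however large the black hole and however strong the N-shock. To reach a finite fraction of $S$ on a large black hole, a message must spread over a number of AdS lengths of order $R/\ell$.

### 3.4 Multiple shocks and black hole evaporation

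A train of spherical P-shocks was used in [11] as a model of evaporation, and was solved numerically by recursion. Equation (3.4) solves this problem in closed form. For strengths $p_j$ at positions $0<a_1<a_2<\dots<|\alpha|$, define

$$\mathcal P_j(y)=|\alpha|-y+\sum_{i\le j}p_i\,(y-a_i)^2 .$$

Adding $p(y-a)^2$ to a quadratic $\mathcal P$ lowers its discriminant by $4p\,\mathcal P(a)$. The radius after $j$ shocks therefore obeys

$$R_{(j)}^2=R_{(j-1)}^2-4R^2p_j\,\mathcal P_{j-1}(a_j),\tag{3.15}$$

with solution

$$\frac{R_{(j)}^2}{R^2}=1-4\sum_{i\le j}p_i(|\alpha|-a_i)-4\sum_{i<i'\le j}p_i\,p_{i'}(a_i-a_{i'})^2 .\tag{3.16}$$

If the whole train is measured against the original opening, it is a single message and obeys (3.10). The last term of (3.16) shows how far it falls short of equality.

However, the horizon recedes as the black hole loses mass, so later shocks find a wider opening. Consider therefore a message sent in $\nu$ stages. Each stage may be any matter distribution allowed in Section 2.2. Its boost energy $K_j$ is measured against the black hole left by the earlier stages, which we take to be non-extremal. We will show that

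$$\boxed{\,\sum_{j=1}^\nu K_j\le\gamma_\nu S,\qquad\gamma_0=0,\qquad\gamma_\nu=\frac{1+\gamma_{\nu-1}^2}{2}\,}\tag{3.17}$$

Let $S'$ be the entropy after the first stage. By (1.1) and induction on $\nu$, the sum is at most

$$\frac{S^2-S'^2}{2S}+\gamma_{\nu-1}S'.$$

This is maximal at $S'=\gamma_{\nu-1}S$, where it equals $\gamma_\nu S$, as claimed.

Spherical shocks attain (3.17). Since $\mathcal P_{j-1}(y)>0$ for $y<|\alpha|$, we can use (3.15) to choose $p_j>0$ such that $R_{(j)}=\gamma_{\nu-j}R_{(j-1)}$. Each stage then saturates (2.17).

It remains to check that these shocks fit. Before the $j$-th shock, the radius on $\mathcal N$ is $r=-R\,\partial_V\mathcal P_{j-1}(V)$. It is positive up to the smallest root of $\mathcal P_{j-1}$, where it equals $R_{(j-1)}$. That root is the edge of the current opening, and it is at least $|\alpha|>a_j$. So every shock lies in its opening, and it escapes by (3.5).

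The first few coefficients are $\frac12,\frac58,\frac{89}{128}$. The recursion can be written as $1-\gamma_\nu=(1-\gamma_{\nu-1})-\frac12(1-\gamma_{\nu-1})^2$, which gives $1-\gamma_\nu\sim2/\nu$. The full Bekenstein–Hawking entropy is thus approached only through gradual evaporation, and is never exceeded.

## 4 Conclusion

We have bounded the boost energy of a message crossing a traversable BTZ wormhole, with no symmetry assumption and to all orders in its backreaction. The optimal bound is half the entropy for one stage and $\gamma_\nu S$ for $\nu$ stages. For a thin message localized on arcs behind a uniform N-shock, it is (3.14). Given the counting rule (3.9), these are bounds on the number of bits. We have also given an exact geometry for colliding shocks of arbitrary angular profile, whose mass and spin follow from a single Riccati equation.

The sharpness of our bounds refers to $K$, and the true channel capacity may be smaller. It also refers to a prescribed N-shock. When the negative energy comes from a boundary coupling, the message degrades it, and many coupled fields are needed to approach $K\sim S$ [5,8].

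Three questions remain open. The first is whether (2.17) has a quantum version in which generalized entropy replaces the energy condition; this could establish (3.9) at finite backreaction. The second is how the bound changes if a conical defect is accepted as the remnant. The third is whether spherical messages remain optimal in higher dimensions, where a collision produces gravitational waves and holonomies no longer determine the mass.

## A Chiral connections

In the frame of Section 2.1 the cross product is

$$m\times k=k,\qquad m\times\bar k=-\bar k,\qquad k\times\bar k=-m.$$

It obeys the Jacobi identity and $X\times(Y\times\xi)=(X\cdot Y)\,\xi-(X\cdot\xi)\,Y$.

In three dimensions the Riemann tensor is the double dual of the Einstein tensor:

$$\mathrm{Riem}(X,Y)\,\xi=-\mathcal G(X\times Y)\times\xi .$$

The sign can be checked on $AdS_3$, where $\mathcal G=g/\ell^2$. Since $\nabla$ is torsion-free and preserves the cross product,

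$$F^\pm(X,Y)\,\xi=\mathrm{Riem}(X,Y)\,\xi+\frac1{\ell^2}(X\times Y)\times\xi .$$

Einstein's equations then give (2.3). On $\mathcal N$ the vector $\partial_\phi$ equals $\rho m$ plus a multiple of $k$. Hence $k\times\partial_\phi=-\rho k$, which gives (2.8).

For $Z=Z^\pm(y)$ and any vector $\Gamma$, the multiplication table yields

$$\Gamma\times Z=\mp\ell\,\big[(\Gamma\cdot Z)\,\partial_yZ-(\Gamma\cdot\partial_yZ)\,Z\big].\tag{A.1}$$

Requiring $(dy/d\phi)\,\partial_yZ+\Gamma\times Z$ to be proportional to $Z$ gives (2.5). In the frame adapted to a spacelike curve,

$$\Gamma^\pm=\sigma\bar k+\Big(\omega\pm\frac\rho\ell\Big)m-\bar\sigma k,$$

which gives (2.6).

Finally, along a generator of $\mathcal N$ a $\nabla$-parallel frame has $\Gamma^\pm=\pm k/\ell$. Using $k\cdot Z=-1$ and $k\cdot\partial_yZ=0$ in (A.1), we see that $Z^\pm(y-v)$ is $D^\pm$-parallel for fixed $y$.

## B Einstein equations for non-spherical shocks

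Write (3.1) as $g_{ab}\,dx^adx^b+r^2d\phi^2$, where $g_{ab}$ is the $AdS_2$ metric of radius $\ell$. With $e^2=r\,d\phi$, the mixed components of the spin connection are $\partial_ar\,d\phi$. Their exterior derivative contains no $\partial_\phi r$, because $d\phi\wedge d\phi=0$. The Einstein tensor is therefore the same as for $\phi$-independent $r$:

$$r\,\mathcal G_{ab}=g_{ab}\Box r-\nabla_a\nabla_br,\qquad\mathcal G_{a\phi}=0,\qquad\mathcal G_{\phi\phi}=r^2/\ell^2 .$$

For a source whose only components are $T_{UU}$ and $T_{VV}$, Einstein's equations reduce to

$$\partial_U^2f=-8\pi G_N(1+UV)\,r\,T_{UU},\qquad\partial_V^2f=-8\pi G_N(1+UV)\,r\,T_{VV},\tag{B.1}$$

$$(1+UV)\,\partial_U\partial_Vf-U\partial_Uf-V\partial_Vf+f=0.\tag{B.2}$$

The vacuum solutions are spanned by $1-UV$, $U$ and $V$. In particular,

$$(V-V')(1+UV')=V-V'(1-UV)-V'^2U$$

is a vacuum solution that vanishes on $V=V'$. Multiplied by $\theta(V-V')$, it still solves (B.2). Its second $U$-derivative vanishes, and its second $V$-derivative is $(1+UV')\,\delta(V-V')$. The same holds with $U$ and $V$ exchanged. Superposing these solutions gives (3.2) and (3.3).

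The equations are linear in $f$, so the thin shock limit involves no products of distributions.
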